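# Gelfand–Zetlin formulas for the q-Whittaker functions of all simple Lie algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gerasimov, Lebedev and Oblezin solved the q-deformed Toda chain of type A by a sum over Gelfand–Zetlin patterns with explicit positive weights. We prove an explicit pattern formula for every simple Lie algebra. A pattern has as many entries as there are positive roots. The weights are subtraction-free in types A, B, C, D, E₆, E₇, and nonnegative for 0<q<1 in types F₄, G₂. In type E₈ they are nonnegative for 0<q≤1/2, and this range is sharp for our weights. The proof counts modules over preprojective algebras over finite fields.

## 1. The problem and previous results

Let $\mathfrak g$ be a simple Lie algebra with weight lattice $X$, Weyl group $W$ and simple roots $\alpha_i$, $i\in I$. Write $(\alpha_i,\alpha_i)=2d_i$, with $d_i=1$ for short roots. Put
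$$Q=q^{-1},\quad q_i=q^{d_i},\quad Q_i=Q^{d_i},\quad \lambda_i=\langle\lambda,\alpha_i^\vee\rangle,\quad (q)_n=\prod_{l=1}^n(1-q^l),$$
with $1/(q)_n=0$ for $n<0$. For $\beta=\sum b_i\alpha_i\ge0$ put $(Q)_\beta=\prod_i(Q_i)_{b_i}$. Define rational functions $J_\beta$ by $J_0=1$ and
$$J_\beta=\sum_{0\le\gamma\le\beta}\frac{Q^{(\gamma,\gamma)/2}z^{-\gamma}}{(Q)_{\beta-\gamma}}\,J_\gamma. \tag{1}$$

The q-Toda Hamiltonians of Etingof and Sevostyanov [Et, Se] are finite sums
$$\mathcal H_f=\sum_{\gamma\ge0,\ \mu\in X}c_{\gamma\mu}(q)\,q^{(\lambda,\gamma)}T_\mu,\qquad (T_\mu\varphi)(\lambda)=\varphi(\lambda+\mu),$$
indexed by $f\in\mathbb Q(q)[X]^W$. We use one known fact about them, which also fixes their normalisation:
$$\mathcal H_f\mathcal J=f(z)\mathcal J\quad\text{for the formal series}\quad \mathcal J=z^\lambda\sum_\beta J_\beta\,q^{(\lambda,\beta)}. \tag{2}$$
This is [FFJMM, §1.1 and Theorem 3.1] after the substitution $(q,z,\lambda)\mapsto(q^{-1},z^{-1},-\lambda)$; see also [GT]. In type A these are the Hamiltonians of [GLO].

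The *q-Whittaker function* is the solution $\Psi:X\to\mathbb Q(q)[X]$ of
$$\mathcal H_f\Psi=f\Psi\ \text{ for all }f,\qquad \Psi(0)=1,\qquad \Psi(\lambda)=0\ \text{ unless $\lambda$ is dominant}. \tag{3}$$
Put $P_\lambda=\Psi(\lambda)\prod_i(q_i)_{\lambda_i}$. The main theorem of [GLO] solves (3) in type A by a sum over Gelfand–Zetlin patterns. The best later results that I know are the following.

* **All types.** Braverman and Finkelberg [BF1, BF2] solved (3) by characters of (twisted) Weyl modules, and stated uniqueness as a conjecture. The resulting $P_\lambda$ are Macdonald polynomials at $t=0$; see [Io, Ch]. There are fermionic formulas for $J_\beta$ [FFJMM] and path formulas for these polynomials [LNSSS, OS]. In them the number of summation variables is infinite or grows with $\lambda$.
* **Classical types.** One can specialise Okounkov's binomial formula [Ok] or the branching rule of van Diejen and Emsiz [vDE] for Koornwinder polynomials. Both give alternating sums. Hoshino, Ohkubo and Shiraishi [HOS] expand the type B series eigenfunction as an infinite sum of type A series.
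* **Symplectic patterns.** Ravinder [Ra] and Nteka [Nt] have positive sums over symplectic patterns. These belong to the untwisted current algebra $\mathfrak{sp}_{2n}[t]$, and so to a different Toda chain from (2).

We extend the theorem of [GLO] to every $\mathfrak g$. To my knowledge, no positive pattern formula for (3) was known in the series B, C, D, and no formula of Gelfand–Zetlin type was known in the exceptional types.

**Sources of ideas.** Quiver varieties are related to graded Weyl characters in work of Nakajima and in [KN]. Finite-field counts give type A q-Whittaker functions in [KT]. Heaps describe submodules of minuscule preprojective modules in [DEKM], and the inequalities below are of the kind found by Littelmann [Li]. The projectivity argument in §4 is related to [KS]. The Fourier transform in §6 follows the method of [Ha].

## 2. The theorem

### The diagram

We realise $\mathfrak g$ by folding a simply-laced diagram $\Gamma$, with Bourbaki labels, by an automorphism $\sigma$. Thus $I$ is the set of $\sigma$-orbits, $d_i$ is the size of the orbit $i$, and $\alpha_i=\sum_{j\in i}\alpha_j$. The lattice $X$ consists of the $\sigma$-invariant weights, and $\lambda_j=\lambda_i$ for $j\in i$. For simply-laced $\mathfrak g$ we take $\sigma=1$.

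The table gives a $\sigma$-fixed vertex $p$, the Levi subsystem $J=I\setminus\{p\}$, and a set $\Lambda\subset\Gamma\times\mathbb Z_{\ge0}$. The layers $r=0,1,2,\dots$ of $\Lambda$ are separated by slashes. For example, "25" in layer 3 means $(2,3),(5,3)\in\Lambda$.

| $\mathfrak g$ | $\Gamma$ | $p$ | $J$ | $\Lambda$ |
|---|---|---|---|---|
| $A_\ell$ | $A_\ell$ | 1 | $A_{\ell-1}$ | $1/2/\cdots/\ell$ |
| $B_\ell$ | $A_{2\ell-1}$ | $\ell$ | $A_{\ell-1}$ | all $(j,r)$ with $\lvert j-\ell\rvert\le\min(r,2\ell-2-r)$ and $r\equiv j-\ell \bmod 2$ |
| $C_\ell$ | $D_{\ell+1}$ | 1 | $C_{\ell-1}$ | as for $D_{\ell+1}$ |
| $D_\ell$ | $D_\ell$ | 1 | $D_{\ell-1}$ | $1/\cdots/\ell-2/\{\ell-1,\ell\}/\ell-2/\cdots/1$ |
| $E_6$ | $E_6$ | 1 | $D_5$ | 1/3/4/25/46/35/14/23/4/5/6 |
| $E_7$ | $E_7$ | 7 | $E_6$ | 7/6/5/4/23/14/35/46/257/46/35/14/23/4/5/6/7 |
| $E_8$ | $E_8$ | 8 | $E_7$ | 8/7/6/5/4/23/14/35/46/257/468/357/146/235/**4**/… |
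| $F_4$ | $E_6$ | 2 | $B_3$ | 2/4/35/146/235/**4**/… |
| $G_2$ | $D_4$ | 2 | $A_1$ | 2/134/**2**/… |

We identify $C_2=B_2$ and $D_3=A_3$. In the last three rows the bold entry is the middle layer, and the later layers repeat the earlier ones in reverse order. For $x=(j,r)$ write $x^+=(j,r+2)$.

* **The core.** In the last three rows, call the bold vertex $m$, and define $o,o'$ by $o^+=m$ and $m^+=o'$. Let $Y$ be the three vertices in the layer before $m$. The *core* consists of $o,m,o'$ and all $y,y^+$ with $y\in Y$. The other types have no core.
* **Edges.** An edge $x\to y$ joins $(j,r)$ to $(l,r+1)$ when $j\sim l$ in $\Gamma$ and both lie in $\Lambda\setminus\{m\}$. We add one dangling edge leaving the last vertex of $\Lambda$.
* **Squares.** Suppose $x,x^+\in\Lambda\setminus\{m\}$ and $x\notin Y$. Then there are exactly two paths $x\to y\to x^+$. They form the *square at $x$*, and the two vertices $y$ are its *sides*.
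* **Ordinary vertices.** A vertex is *ordinary* if it is not in $\{o,m\}\cup Y$ and there is no square at it. Exactly one edge leaves it.

Let $c(e)$ be the number of cells containing the edge $e$, where a cell is a square or the core.

### Patterns and weights

Let $a:\Lambda\to\mathbb Z_{\ge0}$ be $\sigma$-invariant, and extend it by zero. For $x=(j,r)$ put
$$|a|=\sum a_{(j,r)}\alpha_j,\qquad \chi_x=a_x+a_{x^+}-\sum_{l\sim j}a_{(l,r+1)},\qquad s_x=\lambda_j-\sum_{r'>r}\chi_{(j,r')}.$$
For an edge $e:x\to y$ put $\delta_e=a_x-a_y$. For the dangling edge put $\delta_e=a_x$. Call $a$ a *$\lambda$-pattern* if
$$\delta_e\ge0\ \text{ for all edges},\qquad s_x\ge\max(0,\chi_x)\ \text{ for all }x\in\Lambda.$$
There are finitely many $\lambda$-patterns, since $s_x\ge\chi_x$ bounds $a_x$ in terms of later layers.

**Folding convention.** The symbol $\prod^\sigma$ means: take one factor for each $\sigma$-orbit, and in that factor replace $q,Q$ by $q^d,Q^d$, where $d$ is the size of the orbit. For the sides of a square, use the orbits of the stabiliser of the square.

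Put $\langle s,h\rangle=\prod_{l=0}^{h-1}(1-q^{s-l})$. For $s\ge0$ this equals $(q)_s/(q)_{s-h}$. The weight of a pattern is
$$w_\lambda(a)=\mathsf C\cdot{\prod_e}^{\sigma}(q)_{\delta_e}^{\,c(e)-1}\ {\prod_{x\text{ ordinary}}}^{\!\!\sigma}\langle s_x,\chi_x\rangle\ {\prod_{\text{squares at }x}}^{\!\!\sigma}\mathsf S_x, \tag{4}$$
where
$$\mathsf S_x=\sum_{\substack{g,h\ge0\\ h-g=\chi_x}}\frac{q^{gh}\,\langle s_x,h\rangle}{(q)_g\,(q)_h\,\prod^{\sigma}_{\text{sides }y}(q)_{a_y-a_{x^+}-g}}.$$
If there is no core, then $\mathsf C=1$.

If there is a core, put
$$n=a_o-a_{o'},\qquad u=a_m-2a_{o'},\qquad b_y=a_y-a_{o'},\qquad c_y=a_{y^+}-a_{o'}\quad(y\in Y),$$
and
$$\mathsf C=\frac{Q^{\Delta}\,(q)_{s_m}}{(q)_{s_o}(q)_n}\,\Omega,\qquad \Delta=u^2+nu+\sum_{y\in Y}\bigl(b_y^2+b_yc_y+c_y^2-(n+u)b_y-uc_y\bigr).$$
To define $\Omega$, let ${A\brack B}$ be the Gaussian binomial coefficient in base $Q$. Put $G_n=\prod_{l=0}^{n-1}(Q^n-Q^l)$ and $\theta_i=(-1)^iQ^{i(i-1)/2}$. Then
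$$\Omega=\sum_{i,j}\theta_i\theta_j\,q^{s_o(i+j)}{n\brack i}{n-i\brack j}\,\Omega_0(n-i-j,\,u-2j,\,b-j,\,c-j), \tag{5}$$
$$\begin{aligned}\Omega_0(n,u,b,c)={}&\sum_{u',\rho}\frac{\theta_{u-u'}\,G_\rho}{G_u\,Q^{nu'}}{u\brack u'}{n\brack\rho}{u'\brack\rho}\\ &\times{\prod_{y\in Y}}^{\sigma}\sum_{r,l}\theta_{r-l}\,Q^{u'l}{n-l\brack r-l}{n-\rho\brack l}{u-r\brack c_y}{n-r\brack b_y-r}\langle s_y,b_y-r\rangle .\end{aligned} \tag{6}$$
In these sums we keep only the terms in which every ${A\brack B}$ has $0\le B\le A$.

### Statement

Let $P^J_\mu$ be the polynomial $P$ of the Levi subsystem, written as $z^\mu$ times a polynomial in the $z^{-\alpha_j}$, $j\in J$. In types $B_\ell$ and $G_2$ the roots of $J$ are long, and its parameter is $q^2$ and $q^3$ respectively. We set $P^\emptyset_\mu=z^\mu$, and $P^J_\mu=0$ if $\mu_j<0$ for some $j\in J$.

**Theorem.** Let $\mathfrak g$ be any simple Lie algebra.

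**(a)** Problem (3) has exactly one solution. For dominant $\lambda$ it is given by
$$P_\lambda=\sum_{\lambda\text{-patterns }a}w_\lambda(a)\,P^J_{\lambda-|a|}. \tag{7}$$

**(b)** In types $A,B,C,D,E_6,E_7$, each $w_\lambda(a)$ is a sum of products of powers of $q$ and factors $(1-q^l)^{\pm1}$. It is positive for $0<q<1$ and equals $1$ at $q=0$.

**(c)** In types $F_4$ and $G_2$, $w_\lambda(a)\ge0$ for $0<q<1$. In type $E_8$, $w_\lambda(a)\ge0$ for $0<q\le\frac12$, and one of the weights equals $1-2q$.

The number of $\sigma$-orbits in $\Lambda$ is the number of positive roots outside the Levi subsystem. So iterating (7) writes $P_\lambda$ as a sum over arrays with as many entries as $\mathfrak g$ has positive roots. The number of inner summation variables depends only on $\mathfrak g$.

**Type A.** With $a_{\ell+1}=0$, formula (4) is $\prod_j\binom{\lambda_j}{a_j-a_{j+1}}_q$. Put $\lambda_j=p_{\ell+1,j+1}-p_{\ell+1,j}$ and $a_j-a_{j+1}=p_{\ell+1,j+1}-p_{\ell,j}$. Then (7) is the theorem of [GLO].

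**Type D.** Write a pattern as
$$a_1\ge\dots\ge a_{\ell-2}\ge a_{\ell-1},a_\ell\ge a'_{\ell-2}\ge\dots\ge a'_1\ge a'_0=0.$$
Put $b=a_{\ell-1}-a'_{\ell-2}$ and $c=a_\ell-a'_{\ell-2}$. The weight is
$$\prod_{j\le \ell-2}\binom{\lambda_j}{a'_j-a'_{j-1}}_{\!q}\ \prod_{j\le\ell-3}\binom{\lambda_j-2a'_j+a'_{j-1}+a'_{j+1}}{a_j-a_{j+1}}_{\!q}\ \langle\lambda_{\ell-1},b\rangle\langle\lambda_\ell,c\rangle\sum_{g,h}\frac{q^{gh}\langle\lambda_{\ell-2}-a'_{\ell-2}+a'_{\ell-3},h\rangle}{(q)_g(q)_h(q)_{b-g}(q)_{c-g}},$$
where $h-g=a_{\ell-2}-a'_{\ell-2}-b-c$.

## 3. Counting modules solves the Toda equations

In §§3–6, $Q$ is a prime power and $k=\mathbb F_Q$.

Let $\Pi$ be the preprojective algebra of $\Gamma$ over $\bar k$. A $\Pi$-module consists of spaces $M_j$ and maps $\mathsf x_{jl}:M_l\to M_j$ for $j\sim l$, with $\sum_{l\sim j}\mathsf x_{jl}\mathsf x_{lj}=0$. The usual signs can be dropped because $\Gamma$ is bipartite. The algebra $\Pi$ is finite-dimensional.

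Let $F$ act on $\Pi$ by $\sigma$ on paths and by Frobenius on scalars. A *module* will mean a finite-dimensional module over the $k$-algebra $\Pi^F$. Equivalently, it is a $\Pi$-module with a compatible Frobenius map. We do linear algebra over $\bar k$ and count $F$-stable objects, which we call rational. An $F$-stable space of dimension $N$ has $Q^N$ rational points. Data attached to a $\sigma$-orbit of size $d$ amount to data over $\mathbb F_{Q^d}$ attached to one representative.

The simple module $S_i$ has dimension vector $\alpha_i$ and endomorphism field $\mathbb F_{Q_i}$. Let $\tau_i(M)$ be its multiplicity in the top of $M$.

For $j\in\Gamma$ consider the complex
$$M_j\xrightarrow{\ \mathrm{in}_j\ }E_j=\bigoplus_{l\sim j}M_l\xrightarrow{\ \mathrm{out}_j\ }M_j. \tag{8}$$
It is an exact functor of $M$. Its cohomology groups $H^0_j$ and $H^2_j$ are the $j$-components of the socle and the top. Also $H^1_j\cong\operatorname{Ext}^1_\Pi(S_j,M)\cong\operatorname{Ext}^1_\Pi(M,S_j)^*$. These standard facts follow from the first three terms of the projective resolutions of the simple left and right modules. Taking Euler characteristics gives a case of the formula of [CB]: for $S$ semisimple of dimension $\beta$,
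$$\frac{|\operatorname{Ext}^1(S,N)|}{|\operatorname{Hom}(S,N)|}=Q^{-(\beta,\dim N)}\,|\operatorname{Hom}(N,S)|. \tag{9}$$

Summing over isomorphism classes, define
$$\nu(M)=\frac{Q^{(\dim M,\dim M)/2}}{|\operatorname{Aut}M|},\qquad \Phi(\lambda)=\sum_M\frac{\nu(M)\,z^{\lambda-\dim M}}{\prod_i(q_i)_{\lambda_i-\tau_i(M)}}.$$
Then $\Phi(0)=1$, and $\Phi$ vanishes off the dominant cone. For dominant $\lambda$, let $R_\lambda$ be the projective module with top multiplicities $\lambda_i$. Only quotients of $R_\lambda$ contribute to $\Phi(\lambda)$, so the sum is finite.

**Proposition 1.** If the coefficients of $\mathcal H_f$ are regular at $q=1/Q$, then $\mathcal H_f\Phi=f\Phi$.

*Proof.* Introduce variables $\xi_i$ and set
$$\tilde A(\xi)=\sum_M\nu(M)z^{-\dim M}\prod_i\prod_{l=0}^{\tau_i(M)-1}(1-Q_i^l\xi_i),\qquad A(\xi)=\tilde A(\xi)\prod_i(q_i\xi_i;q_i)_\infty .$$
These are power series in the $z^{-\alpha_i}$ whose coefficients are entire functions of $\xi$. The term of $M$ in $A$ contains the product $\prod_i(q_i^{1-\tau_i(M)}\xi_i;q_i)_\infty$. Hence, for every $\lambda\in X$,
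$$\Phi(\lambda)\prod_i(q_i;q_i)_\infty=z^\lambda A(\xi)\big|_{\xi_i=q^{(\lambda,\alpha_i)}}. \tag{10}$$

Let $A_\beta$ and $\tilde A_\beta$ be the coefficients of $\prod\xi_i^{b_i}$, and let $S=\bigoplus S_i^{b_i}$. Euler's identity $(q\xi;q)_\infty=\sum_b\xi^b/(Q)_b$ gives
$$A_\beta=\frac1{(Q)_\beta}\sum_N\nu(N)z^{-\dim N}|\operatorname{Hom}(N,S)|,\qquad A_\beta=\sum_{0\le\gamma\le\beta}\frac{\tilde A_\gamma}{(Q)_{\beta-\gamma}}. \tag{11}$$
The finite q-binomial theorem, together with $\theta_b=G_b/(Q)_b$, gives
$$\tilde A_\beta=\frac{|\operatorname{Aut}S|}{(Q)_\beta}\sum_M\nu(M)z^{-\dim M}\,\#\{N\subset M: M/N\cong S\}.$$
Riedtmann's formula [Ri], summed over the middle term, says
$$\sum_M\frac{\#\{N'\subset M: N'\cong N,\ M/N'\cong S\}}{|\operatorname{Aut}M|}=\frac{|\operatorname{Ext}^1(S,N)|}{|\operatorname{Hom}(S,N)|\,|\operatorname{Aut}N|\,|\operatorname{Aut}S|}.$$
Combining this with (9) and the first formula in (11), we get
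$$\tilde A_\beta=Q^{(\beta,\beta)/2}z^{-\beta}A_\beta.$$
The second formula in (11) is now the recursion (1). Therefore $A_\beta=A_0J_\beta$, with $J_\beta$ expanded in the $z^{-\alpha_i}$.

By (2), $z^\lambda A$ satisfies the eigenvalue equations as a formal series in $\xi$. After removing $z^\lambda$, the coefficient of each monomial in $z$ is an identity among finitely many entire functions of $\xi$. We may therefore evaluate as in (10). ∎

## 4. Branching to a Levi subsystem

Let $\lambda$ be dominant, and let $\pi_\lambda(M)$ be the probability that a uniformly random homomorphism $R_\lambda\to M$ is onto. Surjectivity is tested on the top, so $\pi_\lambda(M)=\prod_i(q_i)_{\lambda_i}/(q_i)_{\lambda_i-\tau_i(M)}$. Put
$$\hat\Phi_\lambda=\Phi(\lambda)\prod_i(q_i)_{\lambda_i}=\sum_M\nu(M)\pi_\lambda(M)z^{\lambda-\dim M}.$$
For any $J\subset I$, define $\hat\Phi^J_\mu$ in the same way, using only the vertices in $J$ and the modules supported on them.

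**Proposition 2.** For any $J\subset I$,
$$\hat\Phi_\lambda=\sum_N\nu(N)\,\pi_\lambda(N)\,\hat\Phi^J_{\lambda-\dim N},$$
where $N$ runs over the isomorphism classes of quotients of $R_\lambda$ whose socle contains no $S_j$ with $j\in J$.

*Proof.* The number of submodules $K\subset R_\lambda$ with $R_\lambda/K\cong M$ is $Q^{(\lambda,\dim M)}\pi_\lambda(M)/|\operatorname{Aut}M|$. Hence
$$\hat\Phi_\lambda=\sum_{K\subset R_\lambda}q^{((\lambda,\lambda)-(\kappa,\kappa))/2}z^\kappa,\qquad \kappa=\lambda-\dim(R_\lambda/K). \tag{12}$$

Given $K$, let $K'/K$ be the largest submodule of $R_\lambda/K$ supported on $J$. Then $N=R_\lambda/K'$ has no socle in $J$. Conversely, fix such a $K'$. The submodules $K$ that give rise to it correspond to all submodules of $\bar K'$, the largest quotient of $K'$ supported on $J$.

Let $\mu=\lambda-\dim N$, and let $j\in\Gamma$ lie over $J$. Apply (8) to $0\to K'\to R_\lambda\to N\to0$. Since $H_j^0(N)=0$ and $H_j^1(R_\lambda)=0$, we get $H^1_j(K')=0$ and an exact sequence
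$$0\to H^1_j(N)\to H^2_j(K')\to H^2_j(R_\lambda)\to H^2_j(N)\to0.$$
Thus $\operatorname{Ext}^1(K',S_j)=0$ and $\dim H^2_j(K')=\mu_j$.

The kernel of $K'\to\bar K'$ is generated outside $J$, so it has no nonzero map to $S_j$. Hence $\operatorname{Ext}^1(\bar K',S_j)=0$. So $\bar K'$ is the projective module for the subdiagram $J$ with top multiplicities $\mu_j$. Now apply (12) to $\bar K'$ and sum over $K'$. ∎

For $J=\{i\}$ we have $\hat\Phi^J_\mu=\sum_l\binom{\mu_i}{l}_{q_i}z^{\mu-l\alpha_i}$, which is invariant under the $i$-th simple reflection. So **$\hat\Phi_\lambda$ is $W$-invariant**.

From now on $J=I\setminus\{p\}$.

## 5. Reduction to graded modules

Let $N$ have its socle at $p$. The socle filtration of $N$ gives a graded module $\operatorname{gr}N$. Its arrows have degree $-1$, and its socle is exactly its degree $0$ part and lies at $p$. Call graded modules with these properties *admissible*.

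If $M$ is admissible, then $M_{(j,r)}\ne0$ forces $r\equiv\operatorname{dist}(j,p)\bmod 2$. Write $a_x=\dim M_x$, and let $h_x$ be the dimension of the top of $M$ at $x$. Put $\mathcal E(a)=\sum_xa_x\chi_x$.

**Proposition 3.** For admissible $M$,
$$\sum_{N:\ \operatorname{gr}N\cong M}\nu(N)\pi_\lambda(N)=\frac{Q^{\mathcal E(a)}}{|\operatorname{Aut}_{\rm gr}M|}\ {\prod_x}^{\sigma}\langle s_x,h_x\rangle. \tag{13}$$
This vanishes unless $s_x\ge h_x\ge\max(0,\chi_x)$ for all $x$ of nonnegative degree.

*Proof.* Let $\mathsf x^0$ denote the arrows of $M$. Let $\mathcal X$ be the set of rational module structures
$$\mathsf x=\mathsf x^0+\mathsf x^1+\mathsf x^2+\cdots,\qquad \deg\mathsf x^t=-1-2t,$$
on the space $M$. For each of them the degree filtration is the socle filtration, because $M$ is admissible.

Let $\mathcal U$ be the group of rational automorphisms of the spaces $M_j$ of the form $1+(\text{terms of negative degree})$. The classes $N$ in (13) are the orbits of $\operatorname{Aut}_{\rm gr}M\ltimes\mathcal U$ on $\mathcal X$, and the stabilisers are the groups $\operatorname{Aut}N$.

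*Step 1: a matrix that computes the top.* Choose graded splittings, compatible with $F$,
$$E_j=\operatorname{im}(\mathrm{in}^0_j)\oplus H^1_j\oplus C_j,\qquad M_j=(\operatorname{rad}M)_j\oplus H^2_j,$$
where the first two summands of $E_j$ form $\ker\mathrm{out}^0_j$. For $\mathsf x\in\mathcal X$, write the restriction of $\mathrm{out}_j$ as
$$\begin{pmatrix}O_{11}&O_{12}\\O_{21}&O_{22}\end{pmatrix}:H^1_j\oplus C_j\to(\operatorname{rad}M)_j\oplus H^2_j .$$
The leading term of $O_{12}$ is invertible, and the leading terms of the other three blocks vanish.

The map $\mathrm{in}^0_j$ is injective in positive degrees, so we also have $E_j=\operatorname{im}(\mathrm{in}_j)\oplus H^1_j\oplus C_j$. Since $\mathrm{out}_j\mathrm{in}_j=0$, the top of $N$ at $j$ is the cokernel of
$$D_j=O_{21}-O_{22}O_{12}^{-1}O_{11}:H^1_j\to H^2_j .$$
Let $D_j^t$ be its component of degree $-1-2t$. Then $D_j^0=0$. For $t\ge1$, $D_j^t$ equals $O_{21}^t$ plus a polynomial in $\mathsf x^1,\dots,\mathsf x^{t-1}$. In the same way, the $t$-th component of the relation at $j$ is $\mathrm{out}^0_j\mathrm{in}^t_j+\mathrm{out}^t_j\mathrm{in}^0_j$ plus such a polynomial.

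*Step 2: these matrices are uniformly distributed.* We claim that for $t\ge1$ the linear map
$$\mathsf x^t\longmapsto\bigl(\mathrm{out}^0_j\mathrm{in}^t_j+\mathrm{out}^t_j\mathrm{in}^0_j,\ O_{21}^t\bigr)_j\in\bigoplus_j\operatorname{End}(M_j)_{-2-2t}\oplus\operatorname{Hom}(H^1_j,H^2_j)_{-1-2t}$$
is onto.

Under the trace pairing, a functional on the target is a family $(\varphi_j,\psi_j)$. Here $\varphi_j\in\operatorname{End}M_j$ has degree $2+2t$, and $\psi_j:M_j\to E_j$ has degree $1+2t$, kills the radical and has image in $H^1_j$. The functional kills the image of our map exactly when
$$\mathsf x^0_{lj}\varphi_j+\varphi_l\mathsf x^0_{lj}+\psi_{lj}=0\qquad\text{for all }l\sim j, \tag{14}$$
where $\psi_{lj}$ is the $M_l$-component of $\psi_j$.

Change the sign of $\varphi$ on one class of the bipartition of $\Gamma$. By (14), it then restricts to a module map $\operatorname{rad}M\to M$. The image of this map lies in positive degrees, so it misses the socle and is zero.

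Now (14) reads $\mathrm{in}^0_j\varphi_j=-\psi_j$. Both sides vanish, because $\operatorname{im}(\mathrm{in}^0_j)\cap H^1_j=0$. So $\varphi_j$ maps into the socle, and $\varphi_j=0$ by degree. This proves the claim.

Choose $\mathsf x^1,\mathsf x^2,\dots$ in turn. The claim shows that every rational family $(D_j^t)_{j,\,t\ge1}$ arises from the same number of elements of $\mathcal X$. It also gives $|\mathcal X|/|\mathcal U|=Q^{N_1-N_2-N_3}$, where
$$N_1=\sum_j\sum_{l\sim j}\sum_{r-r'\ge3}a_{(j,r)}a_{(l,r')},\quad N_2=\sum_j\sum_{r-r'\ge4}a_{(j,r)}a_{(j,r')},\quad N_3=\sum_j\sum_{r-r'\ge2}a_{(j,r)}a_{(j,r')} .$$
Expanding $(|a|,|a|)/2$ shows that $(|a|,|a|)/2+N_1-N_2-N_3=\mathcal E(a)$. This is the power of $Q$ in (13).

*Step 3: the mean of $\pi_\lambda$ on $\mathcal X$.* By Steps 1 and 2, this mean is a product over orbit representatives $j$. The factor at $j$ is the probability that a random matrix has independent rows. The matrix consists of $D_j$ together with $\lambda_j$ further uniform columns.

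There are $h_{(j,r)}$ rows of degree $r$. By (8), the degree $r'+1$ part of $H^1_j$ has dimension $h_{(j,r')}-\chi_{(j,r')}\ge0$ for $r'\ge0$. So a row of degree $r$ is uniform in a coordinate subspace of dimension
$$\lambda_j+\sum_{r'>r}(h_{(j,r')}-\chi_{(j,r')})=s_{(j,r)}+\#\{\text{rows of degree}>r\}.$$
This subspace contains all rows of higher degree. Revealing the rows in order of decreasing degree gives the probability $\prod_r\langle s_{(j,r)},h_{(j,r)}\rangle$. Independence of the rows forces $s_x\ge h_x$. ∎

## 6. Counting the graded modules

### Families of subspaces

Let $Z$ be the graded injective hull of $S_p$, with socle in degree $0$. Since $H_j^1(Z)=0$, we have
$$Z_{(j,r)}=\ker\Bigl(\bigoplus_{l\sim j}Z_{(l,r-1)}\to Z_{(j,r-2)}\Bigr)\qquad(r\ge1).$$
Computing these kernels layer by layer produces the table in §2. The support of $Z$ is $\Lambda$, each $Z_x$ with $x\ne m$ is a line, and each edge $x\to y$ acts by an isomorphism $Z_y\to Z_x$. Indeed, away from the core, each nonzero kernel is either a whole line or the kernel of a functional on a sum of two lines that is nonzero on both.

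In the core, $Z_m=\ker(\bigoplus_{y\in Y}Z_y\to Z_o)$ is a plane with three projections $\mathrm{pr}_y:Z_m\to Z_y$. The spaces $Z_{y^+}$ are the three distinct lines $L_y=\ker\mathrm{pr}_y$.

Fix a $k$-space $T_0$ of dimension $a_{(p,0)}$. An admissible module, together with an identification of its socle with $T_0$, is the same as a graded submodule of $Z\otimes T_0$ containing the degree $0$ part. So summing with weight $1/|\operatorname{Aut}_{\rm gr}M|$ means counting these submodules and dividing by $|GL(T_0)|$.

Such a submodule is an $F$-stable family of subspaces $V_x\subset T_0\otimes\bar k$, for $x\ne m$, with $V_x\supset V_y$ for each edge $x\to y$. If there is a core, there is also a subspace of $Z_m\otimes T_0$. After passing to $T=V_o/V_{o'}$, the core data form a *configuration*
$$B_y,\ C_y\subset T,\qquad U\subset Z_m\otimes T,\qquad L_y\otimes C_y\subset U,\qquad \mathrm{pr}_yU\subset B_y\quad(y\in Y),$$
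with $\dim B_y=b_y$, $\dim C_y=c_y$, $\dim U=u$ and $\dim T=n$.

The top of the submodule is as follows.

* At an ordinary vertex, $h_x=\chi_x$.
* At a square with sides $y,y'$, we have $h_x=\chi_x+g$, where $g=\dim\bigl((V_y\cap V_{y'})/V_{x^+}\bigr)$.
* In the core, $h_o=\operatorname{codim}\sum B_y$, $h_y=b_y-\dim\mathrm{pr}_yU$ and $h_m=\chi_m+\dim\bigcap C_y$. The last formula holds because the kernel of $\bigoplus L_y\otimes C_y\to U$ is isomorphic to $\bigcap C_y$.

By Proposition 3, only $\lambda$-patterns contribute. Since $s_o=s_m-\chi_m$, we have
$$\langle s_m,h_m\rangle=\frac{(q)_{s_m}}{(q)_{s_o}}\bigl\langle s_o,\dim\textstyle\bigcap C_y\bigr\rangle. \tag{15}$$

### The core

**Lemma 4.** The quantity $\Omega$ in (5) is the following sum over rational configurations:
$$\Omega=\sum_{(B,U,C)}\bigl\langle s_o,\operatorname{codim}\textstyle\sum B_y\bigr\rangle\,\bigl\langle s_o,\dim\bigcap C_y\bigr\rangle\,\prod^\sigma_{y}\langle s_y,h_y\rangle . \tag{16}$$

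*Proof.* Expand the first two factors by $\langle s,h\rangle=\sum_i\theta_iq^{si}{h\brack i}$. The binomial coefficients count rational subspaces $T'\supset\sum B_y$ of codimension $i$ and $T''\subset\bigcap C_y$ of dimension $j$. We have $Z_m\otimes T''\subset U\subset Z_m\otimes T'$, so the configuration descends to $T'/T''$. This gives (5), where $\Omega_0$ is the sum (16) without its first two factors.

It remains to prove (6). Given $U$, put $r_y=\dim\mathrm{pr}_yU$. The choice of $C_y$ and $B_y$ contributes ${u-r_y\brack c_y}{n-r_y\brack b_y-r_y}\langle s_y,b_y-r_y\rangle$.

The number of $U$ with given $r_y$ is $1/G_u$ times the number of injective maps $k^u\to Z_m\otimes T$ whose components have ranks $r_y$. Möbius inversion over the kernel replaces injective maps by all maps from $k^{u'}$, with coefficient $\theta_{u-u'}{u\brack u'}$.

Such a map is a family of $n\times u'$ matrices $A_y$, one for each orbit in $Y$ and defined over the field $k_y$ of that orbit, with $\sum\operatorname{Tr}_{k_y/k}A_y=0$. Let $\psi$ be a nontrivial additive character of $k$. We detect this equation by averaging $\psi(\sum\operatorname{Tr}_{k_y/k}\operatorname{tr}\varphi A_y)$ over all $u'\times n$ matrices $\varphi$ over $k$. There are ${n\brack\rho}{u'\brack\rho}G_\rho$ matrices $\varphi$ of rank $\rho$.

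For fixed $\varphi$ the sum factors over the orbits. Consider one orbit, and read $Q$ as $|k_y|$. The character sum over all $A_y$ with image inside a given $l$-dimensional subspace is $Q^{u'l}$ if that subspace lies in $\ker\varphi$, and is $0$ otherwise. Möbius inversion over the image shows that the sum over $A_y$ of rank $r$ is
$$\sum_l\theta_{r-l}Q^{u'l}{n-l\brack r-l}{n-\rho\brack l}.$$
This proves (6). ∎

### The weight of a pattern

**Proposition 5.** For a $\lambda$-pattern $a$, the sum of (13) over all admissible $M$ of graded dimension $a$ is $w_\lambda(a)$.

*Proof.* The *spine* is the set of vertices of $\Lambda$ over the branch vertex of $\Gamma$, or over $p$ if $\Gamma$ has type A. The table shows that $\Lambda$ can be built in three stages.

1. Take the *trunk*. It consists of the path from $(p,0)$ to the first spine vertex, the spine without $m$, and the path from the last spine vertex to the last vertex of $\Lambda$. Its vertices are $\sigma$-fixed.
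2. Fill each gap in the spine with the two sides of a square, or with the core.
3. Add the remaining vertices in order of distance from the spine in $\Gamma$. Each is the second side of a square whose other three vertices are present. It has no other edges to vertices already present.

We choose the subspaces in this order.

*Stage 1.* Along the trunk the $V_x$ form a flag. The number of flags, divided by $|GL(T_0)|$, is $Q^{-\mathcal E_0}/\prod(q)_\delta$. Here $\delta$ runs over the successive differences of $a$ along the trunk, including its last value, and
$$\mathcal E_0=\sum_{\rm trunk}a_x^2-\sum_{x,x'\text{ consecutive}}a_xa_{x'}.$$

*Squares.* For the square at $x$, put $n=a_x-a_{x^+}$. Let $b,b'$ be the dimensions of its sides modulo $V_{x^+}$, and let $h=n-b-b'+g$. Given the first side, the number of second sides meeting it in dimension $g$ is
$${b\brack g}{n-b\brack b'-g}Q^{(b-g)(b'-g)}=Q^{b'(n-b')}\,\frac{q^{gh}\,(q)_b(q)_{n-b}}{(q)_g(q)_h(q)_{b-g}(q)_{b'-g}}. \tag{17}$$
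Applied over the field of each orbit, this handles Stage 3.

In Stage 2 we choose both sides. If both are $\sigma$-fixed, we multiply (17) by ${n\brack b}$ and obtain
$$Q^{b(n-b)+b'(n-b')}\,\frac{q^{gh}\,(q)_n}{(q)_g(q)_h(q)_{b-g}(q)_{b'-g}}. \tag{18}$$

If $\sigma$ swaps the sides, they are conjugate subspaces over $\mathbb F_{Q^2}$. First choose their intersection and their sum. These form a rational flag with successive quotients of dimensions $g$, $2(b-g)$, $h$. Then choose a subspace of the middle quotient that is complementary to its conjugate. This can be done in $|GL_{2(b-g)}(\mathbb F_Q)|/|GL_{b-g}(\mathbb F_{Q^2})|$ ways. The product is (18) with $(q)_{b-g}^2$ replaced by $(q^2;q^2)_{b-g}$, as the folding convention requires.

*The core* contributes $\Omega\,(q)_{s_m}/(q)_{s_o}$, by (15) and Lemma 4.

Each of these counts depends only on the prescribed dimensions, and not on earlier choices. So they multiply. Substituting the definitions gives
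$$\mathcal E(a)=\mathcal E_0+\Delta-\sum_y(a_x-a_y)(a_y-a_{x^+}).$$
Here $y$ runs over the sides added in Stages 2 and 3, $x$ is the first vertex of the square through which $y$ was added, and $\Delta=0$ if there is no core. So $Q^{\mathcal E(a)}$ cancels $Q^{-\mathcal E_0}$ and the leading powers of $Q$ in (17) and (18), leaving $Q^\Delta$.

The factor $(q)_n$ in (18) cancels the factor of the corresponding gap in the trunk. The gap from $o$ to $o'$ supplies the factor $1/(q)_n$ in $\mathsf C$. A trunk edge lies in no cell and contributes $1/(q)_{\delta_e}$. Every other edge is created by one cell without a factor, and gains a factor $(q)_{\delta_e}$ from (17) for each later square that contains it. So the exponent of $(q)_{\delta_e}$ is $c(e)-1$.

Finally, multiply by the remaining factors $\langle s_x,h_x\rangle$ and sum over $g$ in each square. The result is (4). ∎

## 7. Proof of the theorem

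### Part (a)

Define $P_\lambda\in\mathbb Q(q)[X]$ by (7) and induction on the rank. Let $\Psi$ be the corresponding function, extended by zero off the dominant cone.

By Propositions 2, 3 and 5, $P_\lambda$ specialises to $\hat\Phi_\lambda$ at $q=1/Q$ for every prime power $Q$. In types $B_\ell$ and $G_2$, the modules supported on $J$ are type A modules over $\mathbb F_{Q^2}$ and $\mathbb F_{Q^3}$. This accounts for the change of parameter in $P^J$.

Each equation in (3) therefore holds for infinitely many values of $q$, by Proposition 1. So it holds identically. In the same way, $P_\lambda$ is $W$-invariant. Since $P_\lambda=z^\lambda+\text{lower terms}$, the $\Psi(\lambda)$ with $\lambda$ dominant form a basis of $\mathbb Q(q)[X]^W$.

Let $\Psi'$ be another solution of (3), and define a linear map $L$ on this basis by $L\Psi(\lambda)=\Psi'(\lambda)$. Evaluate the eigenvalue equations at $\lambda=0$. This gives $f=\sum_\mu c_\mu\Psi(\mu)$ and $f=\sum_\mu c_\mu\Psi'(\mu)$ with the same scalars $c_\mu$. Thus $Lf=f$ for all invariant $f$, and $\Psi'=\Psi$.

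### Part (b)

Since $s_x\ge0$, each $\langle s_x,h\rangle$ is either zero or a product of factors $1-q^l$ with $l\ge1$. So (4) has the stated form. Each $\mathsf S_x$ has exactly one term with $gh=0$, namely the term with $h=\max(0,\chi_x)$. The pattern inequalities make this term and all the factors at ordinary vertices nonzero. This gives positivity, and the value $1$ at $q=0$.

### Part (c)

It suffices to determine the sign of $\Omega$, for which we use (16). Call a function of the prime power $Q$ *positive* if it is given by one fixed finite sum, possibly empty, of products of powers of $Q$ and factors $(Q^l-1)^{\pm1}$ with $l\ge1$.

Suppose a module $M$ over a finite-dimensional $k$-algebra has indecomposable summands with multiplicities $m_\alpha$, whose endomorphism rings have residue fields $\mathbb F_{Q^{d_\alpha}}$. Then
$$|\operatorname{Aut}M|=Q^{\dim\operatorname{End}M}\prod_\alpha(q^{d_\alpha};q^{d_\alpha})_{m_\alpha}. \tag{19}$$

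*Step 1: choosing $B$ and $C$ for fixed $U$.* Let $k'/k$ have degree at most $3$. Let $V$ be a $k$-space, and let $K\supset V\otimes k'$ be a $k'$-space. We claim that the number of $k'$-subspaces $C\subset K$ with prescribed $\dim C$ and $\dim_k(C\cap V)$ is a positive function that depends only on the dimensions.

Given $C'=C\cap(V\otimes k')$, the number of $C$ is a Gaussian binomial coefficient times a power of $Q$. The pairs $(V,C')$ are representations of a species of type $A_2$, $B_2$ or $G_2$. By [DR], the indecomposable representations correspond to the positive roots. Their endomorphism fields and the dimensions of their Hom spaces are determined by the roots, independently of $k$. The decomposition of $(V,C')$ determines $\dim_k(C'\cap V)$. Each isomorphism class contributes $|GL(V)|/|\operatorname{Aut}(V,C')|$, which is positive by (19). This proves the claim.

Now fix $U$, and put
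$$K_y=\{t: L_y\otimes t\subset U\},\qquad K_0=\{t: Z_m\otimes t\subset U\}.$$
We must choose $C_y\subset K_y$, and $\bigcap C_y$ is a rational subspace of $K_0$. Apply the claim to one orbit of $Y$ at a time, taking for $V$ the rational vectors of $K_0$ that lie in the $C_y$ already chosen. It follows that the number of families $(C_y)$ with given $\dim\bigcap C_y$ is positive. The same argument applies to the annihilators of the $B_y$. These counts depend on $U$ only through the dimensions of $K_0$, the $K_y$ and $\sum\mathrm{pr}_yU$.

*Step 2: choosing $U$.* View $U\subset Z_m\otimes T$ as a Kronecker module $M=(U\rightrightarrows T)$. Each isomorphism class that occurs accounts for $G_n/|\operatorname{Aut}M|$ subspaces $U$.

Write $M=M'\oplus M''$, where $M''$ is the regular part supported away from the three points $L_y\in\mathbb P(Z_m)$. Let $(v,v)$ be the dimension of $M''$. By Kronecker's classification, $M'$ is specified by discrete data independent of $k$. These data and $v$ determine the dimensions needed in Step 1, the numbers $h_y$, and the dimensions of the Hom spaces between $M'$ and $M''$. By (19),
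$$\Omega=\sum_{v\le n}(\text{a positive function})\cdot\varepsilon_v,\qquad \varepsilon_v=\sum_{\dim M''=(v,v)}\frac1{|\operatorname{Aut}M''|}. \tag{20}$$

*Step 3: the sign of $\varepsilon_v$.* The regular modules at a closed point of degree $d$ are the finite modules over a discrete valuation ring with residue field $\mathbb F_{Q^d}$. By Hall's identity [H], their generating function with weights $1/|\operatorname{Aut}|$ is $\prod_{i\ge1}(1-(tq^i)^d)^{-1}$. Hence
$$\sum_v\varepsilon_vt^v=\prod_{i\ge1}\zeta(tq^i),\qquad \zeta(t)=\frac{\prod_{\text{orbits }O\subset Y}(1-t^{|O|})}{(1-t)(1-Qt)},$$
where $\zeta$ is the zeta function of the punctured projective line. For $F_4$, $G_2$ and $E_8$ respectively, this series is
$$\frac{\prod_{i\ge1}(1+tq^i)}{1-t},\qquad \prod_{i\ge1}\frac{1+tq^i+t^2q^{2i}}{1-tq^{i-1}},\qquad \frac{\prod_{i\ge1}(1-tq^i)}{1-t}.$$
Each $\varepsilon_v$ is rational in $q$, so (20) is an identity of rational functions.

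In the first two cases $\varepsilon_v\ge0$ for $0<q<1$. In the third,
$$\varepsilon_v=\sum_{l=0}^v(-1)^l\frac{q^{l(l+1)/2}}{(q)_l}.$$
The ratio of the absolute values of consecutive terms is $q^{l+1}/(1-q^{l+1})$, which is at most $1$ when $q\le\frac12$. So $\varepsilon_v\ge0$ in that range.

*Sharpness.* In type $E_8$ take $\lambda=\omega_4$. Let $a=1$ on the layers $r\le14$ and $a=0$ on the later layers. This is a $\lambda$-pattern with
$$n=u=b_y=1,\quad c_y=0,\quad s_m=1,\quad s_o=s_y=0,\quad \Delta=-1.$$
All factors of (4) other than $\mathsf C$ equal $1$. By (16), $\Omega$ counts the rational lines in $Z_m$ other than the three $L_y$, so $\Omega=Q-2$. Therefore $w_\lambda(a)=1-2q$. ∎

I do not know whether type $E_8$ has a different pattern formula whose weights are nonnegative for all $0<q<1$.
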